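\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,eucal}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\partial}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}

\title{A short proof of the classification of complete projective special real surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of the classification of complete projective special real
surfaces due to Cort\'es, Dyckmanns and Lindemann. Each such surface admits a linear
reflection, and this leads to a single normal form for its cubic polynomial. The normal
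form is a symmetric determinant, which makes completeness immediate. The five discrete
examples and the one-parameter family are read off from a nonnegative $2\times2$ matrix.
\end{abstract}

\tableofcontents

\section*{Introduction}

A projective special real manifold is a piece of the level set $\{h=1\}$ of a cubic form
on which the Hessian of $-h$ is a Riemannian metric, see Definition \ref{psrDef}. The
scalar fields of vector multiplets in five-dimensional supergravity take values in such
manifolds \cite{GST}, and the complete ones are a source of complete quaternionic K\"ahler
manifolds \cite{CHM}. The two-dimensional case was settled by Cort\'es, Dyckmanns and
Lindemann \cite{CDL}. We give a short, self-contained proof of their theorem:

\begin{Th}\label{mainThm}
The following subsets of $\bR^3$ are complete projective special real surfaces, and every
complete projective special real surface is isomorphic to exactly one of them:
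\begin{itemize}
\item[a)] $\{xyz=1,\ x>0,\ y>0\}$,
\item[b)] $\{x(xy-z^2)=1,\ x>0\}$,
\item[c)] $\{x(yz+x^2)=1,\ x<0,\ y>0\}$,
\item[d)] $\{z(x^2+y^2-z^2)=1,\ z<0\}$,
\item[e)] $\{x(y^2-z^2)+y^3=1,\ y<0,\ x>0\}$,
\item[f)] $\{y^2z-4x^3+3xz^2+bz^3=1,\ z<0,\ 2x>z\}$, one surface for each $b\in(-1,1)$.
\end{itemize}
\end{Th}

The proof in \cite{CDL} starts from the list of all real ternary cubics, which consists of
thirteen reducible or singular forms and the Weierstra{\ss} family. For each entry it
finds the components of $\{h=1\}$ on which the metric is positive definite. Completeness
is then taken from \cite{CHM} for a)--c) and proved by three separate estimates for
d)--f). These estimates can now be replaced by the theorem of Cort\'es, Nardmann and Suhr
that closed projective special real manifolds are complete \cite[Thm.~2.5]{CNS}, see also
\cite{L}, but the passage through the list remains. The proof below needs no list of
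cubics, no study of incomplete components, no estimate of the metric and no general
completeness theorem.

In Sections \ref{SettingSec} and \ref{ReflSec} we use the intermediate value theorem to
find a reflection of any complete surface. In Section \ref{NormalSec} we deduce that, in
suitable coordinates,
\[
h=uv(\alpha u+\beta v)-(\gamma u+\delta v)w^2,\qquad \alpha,\beta,\gamma,\delta\ge0 .
\]
This is the determinant of a symmetric matrix of linear forms. The surface is therefore a
closed submanifold of $\mathrm{SL}(3,\bR)/\mathrm{SO}(3)$, and so it is complete. In
Section \ref{ClassSec} we obtain the cases a)--f) by asking which of the four coefficients
vanish and, if none does, whether $\alpha\delta=\beta\gamma$.

Several ingredients have earlier sources, although we prove all that we use. Lemma
\ref{compLem} is the easy implication of \cite[Prop.~2.4]{CNS}, and Lemma \ref{planeLem}
is essentially the classification of complete curves in \cite{CHM}. The expansion
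\eqref{stdEq} and the bound following it appear in \cite[Thm.~1.1]{L} and, for hyperbolic
polynomials, in \cite{S} and \cite[Prop.~1.1]{N}. Completing the square at an inflection
point is the classical route to the Weierstra{\ss} form, see \cite{BM}, and singular
cubics are reduced as in \cite{CDL}. The identity \eqref{HesseEq} is an instance of
Hesse's theorem on the Hessian of the Hessian of a cubic. Definite determinantal
representations exist for hyperbolic ternary forms of every degree \cite{HV,LPR}, and
explicit representations of cubics are well known, see \cite{BP}. What we add is the
direct construction of a reflection preserving the surface, and the use of the resulting
normal form for both completeness and classification.

\section{Setting of the problem}\label{SettingSec}

Throughout, $h$ is a cubic form on $\bR^3$ and $U\subset\{h>0\}$ is a nonempty connected
open set with $\bR^{>0}\cdot U=U$. We put $\cH:=U\cap\{h=1\}$ and denote by $g$ the
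restriction of $-\p^2h$ to $T\cH$.

\begin{Def}\label{psrDef}
We call $\cH$ a \textsf{projective special real surface} if $g$ is positive definite, and
\textsf{complete} if, in addition, $g$ is a complete metric. An \textsf{isomorphism} of two
such surfaces is an element of $\mathrm{GL}(3,\bR)$ which maps one onto the other.
\end{Def}

An isomorphism $\varphi:\cH\to\cH'$ satisfies $h'\circ\varphi=h$ on the open set $U$, hence
everywhere. By homogeneity, $g$ is positive definite if and only if
\begin{equation}\label{negEq}
\p^2h_p(\xi,\xi)<0\qquad\text{for all } p\in U \text{ and all } \xi\in\ker dh_p\setminus\{0\}.
\end{equation}

\begin{Lem}\label{compLem}
If $\cH$ is complete, then $U$ is a connected component of $\{h>0\}$.
\end{Lem}

\begin{proof}
Otherwise $U$ has a boundary point in $\{h>0\}$. Near this point there is a line segment
$c:[0,1]\to\{h>0\}$ with $c([0,1))\subset U$ and $c(1)\notin U$. The curve $h(c)^{-1/3}c$
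is smooth on $[0,1]$ and $\p^2h$ is continuous on $\bR^3$. So its restriction to $[0,1)$
is a curve of finite length in $\cH$ which has no limit in $\cH$.
\end{proof}

\section{Existence of a reflection}\label{ReflSec}

In this section $\cH$ is a projective special real surface for which $U$ is a connected
component of $\{h>0\}$. Thus $U$ contains every connected subset of $\{h>0\}$ that it
meets. We first restrict $h$ to planes.

\begin{Lem}\label{planeLem}
Let $E\subset\bR^3$ be a two-dimensional subspace which meets $U$. There are linear
coordinates $u,v$ on $E$ such that the quadrant $\{u>0,\ v>0\}$ lies in $U$ and
\[
h|_E=uv(\alpha u+\beta v),\qquad \alpha,\beta\ge0,\quad \alpha+\beta>0 .
\]
\end{Lem}

\begin{proof}
The zeros of the nonzero binary cubic $h|_E$ form one, two or three lines. A component
$V\subset U$ of $E\cap\{h>0\}$ is therefore a half-plane or, in suitable coordinates, the
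quadrant $\{u>0,\ v>0\}$. A half-plane contains an affine line. On this line $h$ would be
a positive polynomial and would attain a minimum, contradicting \eqref{negEq}. So $V$ is
the quadrant. Since $h$ vanishes on its boundary, $uv$ divides $h|_E$, and the remaining
factor is positive on $V$.
\end{proof}

By a \textsf{reflection} we mean a linear map which has the form $(u,v,w)\mapsto(u,v,-w)$
in some linear coordinates.

\begin{Prop}\label{reflProp}
The form $h$ is invariant under a reflection which fixes a point of $U$.
\end{Prop}

\begin{proof}
Fix $p\in\cH$. We first find a point $q\neq0$ such that
\begin{equation}\label{qEq}
h(q)=0,\qquad \det\p^2h_q=0,\qquad dh_q(p)\le0 .
\end{equation}
For $\xi$ on the ellipse $\Sigma:=\{\xi\in\ker dh_p\mid g(\xi,\xi)=6\}$, Taylor's formula
gives
\begin{equation}\label{stdEq}
h(tp+\xi)=t^3-3t+h(\xi).
\end{equation}
By Lemma \ref{planeLem}, applied to the span of $p$ and $\xi$, this polynomial in $t$ has
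only real roots. Hence $|h(\xi)|\le2$. Since $t\mapsto3t-t^3$ is an odd homeomorphism from
$[-1,1]$ onto $[-2,2]$, there is exactly one root $t(\xi)$ in $[-1,1]$, and it is a
continuous odd function of $\xi$. So $\xi\mapsto\det\p^2h_{t(\xi)p+\xi}$ is continuous and
odd on $\Sigma$, and it has a zero $\xi$. The point $q=t(\xi)p+\xi$ satisfies \eqref{qEq},
because $dh_q(p)=3t(\xi)^2-3$.

Now choose coordinates $(x,y,z)$ with $q=(0,0,1)$. Then
\[
h=Lz^2+Qz+C,
\]
where $L,Q,C$ are forms in $x,y$ of degree $1,2,3$, and $L=dh_q$.

\medskip\noindent
\textbf{Case $L\ne0$.} We may take $L=-x$, so that $x(p)\ge0$. As
$0=\det\p^2h_q=-4\,\p_y^2Q$, we have $Q=2xm$ for a linear form $m(x,y)$. In the
coordinates $x$, $y$ and $w=z-m$,
\[
h=C+xm^2-xw^2
\]
is even in $w$. It does not decrease along the segment from $p$ to $(x(p),y(p),0)$, so
this fixed point of the reflection lies in $U$.

\medskip\noindent
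\textbf{Case $L=0$.} Here $\p_z^2h=0$, so by \eqref{negEq} the function $\p_zh=Q$ has no
zero in $U$. Replacing $z$ by $-z$ if necessary, we have $Q>0$ on $U$. Let $W\subset\bR^2$
be the component of $\{Q>0\}$ containing $(x(p),y(p))$. The set
$\{(x,y,z)\mid(x,y)\in W,\ h>0\}$ is the region above the graph of $-C/Q$. It is connected
and contains $p$, so it lies in $U$. This has two consequences.
\begin{itemize}
\item[(i)] $Q$ is not positive definite. Otherwise, at a point of $U$ with $(x,y)$ fixed
and $z$ large, $\p^2h$ would be positive definite on the plane spanned by $\p_x,\p_y$.
This plane meets $\ker dh$ nontrivially, contradicting \eqref{negEq}.
\item[(ii)] $C\le0$ on $\p W$. Otherwise some point $(x,y,0)$ with $(x,y)\in\p W$ would lie
in $\overline U\cap\{h>0\}=U$, although $Q$ vanishes there.
\end{itemize}
By (i) we may assume that either $Q=x^2$ and $W=\{x>0\}$, or $Q=xy$ and
$W=\{x>0,\ y>0\}$. Adding a linear form in $x,y$ to $z$, we remove from $C$ all monomials
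divisible by $Q$. By (ii) we are left with
\[
h=x^2z+cxy^2\qquad\text{or}\qquad h=xyz-cx^3-c'y^3,\quad c,c'\ge0 .
\]
The first form is even in $y$, and $(1,0,1)\in U$. In the second we rescale the coordinates
by positive factors so that $c,c'\in\{0,\frac13\}$. Then $h$ is symmetric in two of the
three variables, and $(1,1,1)\in U$.
\end{proof}

\section{Determinantal normal form}\label{NormalSec}

We call a real matrix $M=\mat{\alpha}{\beta}{\gamma}{\delta}$ \textsf{admissible} if its
entries are nonnegative and neither row is zero. For such $M$ we define
\begin{gather*}
h_M:=uv(\alpha u+\beta v)-(\gamma u+\delta v)w^2,\\
U_M:=\{u>0,\ v>0,\ h_M>0\},\qquad \cH_M:=U_M\cap\{h_M=1\}.
\end{gather*}

\begin{Prop}\label{complProp}
For every admissible $M$, the set $\cH_M$ is a complete projective special real surface.
\end{Prop}

\begin{proof}
Let $\cP$ be the manifold of positive definite symmetric $3\times3$ matrices of determinant
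one. The group $\mathrm{SL}(3,\bR)$ acts transitively on $\cP$ by the linear maps
$X\mapsto aXa^T$. These preserve $\det$ and hence the tensor field $-\p^2\det$. The tangent
space at the identity consists of the traceless symmetric matrices $X$, and there
$-\p^2\det(X,X)=\tr X^2$. So $-\p^2\det$ induces on $\cP$ a Riemannian metric which is
homogeneous, and therefore complete.

The linear map
\[
A(u,v,w):=\begin{pmatrix}
u&0&\sqrt\delta\,w\\
0&v&\sqrt\gamma\,w\\
\sqrt\delta\,w&\sqrt\gamma\,w&\alpha u+\beta v
\end{pmatrix}
\]
is injective, and its leading principal minors are $u$, $uv$ and $h_M$. By Sylvester's
criterion, $U_M$ is the set on which $A$ is positive definite. It is thus an open convex
cone, and it contains $(1,1,0)$. Since $A$ is linear, $\p^2h_M=A^*\p^2\det$. Hence $A$
identifies $(\cH_M,g)$ with the closed submanifold $\cP\cap A(\bR^3)$ of $\cP$, carrying
the induced metric. It follows that $g$ is positive definite and complete.
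\end{proof}

\begin{Prop}\label{normalProp}
Let $\cH$ be a projective special real surface for which $U$ is a connected component of
$\{h>0\}$. Then $\cH$ is isomorphic to $\cH_M$ for some admissible $M$.
\end{Prop}

\begin{proof}
By Proposition \ref{reflProp} there are coordinates in which $h=f(u,v)-\ell(u,v)w^2$ and
the plane $\{w=0\}$ meets $U$. By Lemma \ref{planeLem} we can choose $u,v$ so that
$f=uv(\alpha u+\beta v)$ with $\alpha,\beta\ge0$, $\alpha+\beta>0$, and so that $U$
contains the quadrant $\{u>0,\ v>0,\ w=0\}$. On this quadrant $\p_wh=0$, so \eqref{negEq}
gives $2\ell=-\p_w^2h>0$. Hence $\ell=\gamma u+\delta v$ with $\gamma,\delta\ge0$ and
$\gamma+\delta>0$, that is, $h=h_M$ with $M$ admissible. By Proposition \ref{complProp} and
Lemma \ref{compLem}, $U_M$ is a component of $\{h>0\}$. It contains the quadrant, so
$U=U_M$.
\end{proof}

\section{Classification of the normal forms}\label{ClassSec}

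It remains to sort the admissible matrices. For a matrix without zero entries we put
$k:=\alpha\delta/(\beta\gamma)$.

\begin{Lem}\label{scaleLem}
Up to isomorphism, $\cH_M$ depends only on the positions of the zeros of $M$ and, if there
are none, on $k$. Interchanging the columns of $M$, which inverts $k$, also gives an
isomorphic surface.
\end{Lem}

\begin{proof}
The substitution $(u,v,w)\mapsto(\lambda u,\mu v,\nu w)$ with $\lambda,\mu,\nu>0$
multiplies $\alpha,\beta,\gamma,\delta$ by $\lambda^2\mu$, $\lambda\mu^2$, $\lambda\nu^2$,
$\mu\nu^2$. Any three of these factors can be prescribed, and the product of the outer two
equals that of the inner two. Interchanging $u$ and $v$ interchanges the columns.
\end{proof}

Each row of $M$ has at most one zero. So there are six types: the five in the first column
of the next table, and the matrices without zeros for which $0<k<1$.

\begin{Prop}\label{tableProp}
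The sets a)--e) of Theorem \ref{mainThm} are the surfaces $\cH_M$ for the following
matrices and coordinates.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{ll|c|l|l}
&\text{type of }M&M&h_M&(u,v,w)\\ \hline
\text{a)}&\text{two zeros, different columns}&\mat1001&v(u^2-w^2)&
(\frac{x+y}2,\,z,\,\frac{x-y}2)\\
\text{b)}&\text{two zeros, same column}&\mat1010&u(uv-w^2)&(x,\,y,\,z)\\
\text{c)}&\text{one zero, second row}&\mat1201&v(u^2+2uv-w^2)&
(x+\frac{y-z}2,\,-x,\,\frac{y+z}2)\\
\text{d)}&\text{no zero, }k=1&\frac12\mat1111&\frac12(u+v)(uv-w^2)&(x-z,\,-x-z,\,y)\\
\text{e)}&\text{one zero, first row}&\mat1011&u^2v-(u+v)w^2&(-y,\,x+y,\,z)
\end{array}
\]
\end{Prop}

\begin{proof}
In each line, substitution turns $h_M$ into the polynomial of Theorem \ref{mainThm}. We
check that, where $h_M>0$, the inequalities of the theorem are equivalent to $u,v>0$.
In a) both conditions say that $x,y,z>0$. In b), $u>0$ forces $v>0$. In c), $v>0$ forces
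$(u+v)^2>v^2+w^2$, so that $u$ and $y=u+v+w$ both have the sign of $u+v$. In d),
$u+v=-2z>0$ forces $uv>0$. In e), $u>0$ and $u+v=x>0$ force $v>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
By Lemma \ref{compLem} and Propositions \ref{complProp} and \ref{normalProp}, the complete
projective special real surfaces are, up to isomorphism, exactly the $\cH_M$. By Lemma
\ref{scaleLem}, Proposition \ref{tableProp} and Proposition \ref{WeierProp} below, these
are, up to isomorphism, exactly the sets a)--f).

Isomorphic surfaces have linearly equivalent cubics. In a) the cubic curve is a triangle.
In b), c) and d) it consists of a smooth conic and a line, which meet in one, two and no
real points, respectively. In e) it is irreducible with the singular point $(1:0:0)$. In
f) it is smooth, because $4t^3-3t-b$ has simple roots. So the six cases are distinct.
Proposition \ref{bProp} below separates the members of f).
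\end{proof}

If $\cH$ is closed in $\bR^3$, then $U$ is closed in $\{h>0\}$ and is therefore a
component. So Propositions \ref{complProp} and \ref{normalProp} also give the following
statement, whose first two conditions are already known to be equivalent \cite{CDL,CNS}.

\begin{Cor}
For a projective special real surface $\cH$ the following are equivalent: $\cH$ is
complete; $\cH$ is closed in $\bR^3$; $\cH=A^{-1}(\cP)$ for an injective linear map $A$
from $\bR^3$ to the symmetric $3\times3$ matrices. \qed
\end{Cor}

\subsection{The Weierstra{\ss} family}

For $b\in(-1,1)$ let $h_b:=y^2z-4x^3+3xz^2+bz^3$.

\begin{Prop}\label{WeierProp}
Each set in Theorem \ref{mainThm} f) is, in suitable coordinates, a surface $\cH_M$ for a
matrix without zeros with $0<k<1$. Every such value of $k$ occurs.
\end{Prop}

\begin{proof}
The polynomial $F(t):=4t^3-3t-b$ satisfies $F(-\frac12)>0>F(\frac12)$, so it has real
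roots $e_1<e_2<\frac12<e_3$. In the coordinates $(u,v,w)=(e_1z-x,\ x-e_2z,\ y)$ we find
\[
h_b=4uv(x-e_3z)+zw^2=h_M,\qquad
M=\frac1{e_2-e_1}\begin{pmatrix}4(e_3-e_2)&4(e_3-e_1)\\1&1\end{pmatrix}.
\]
The condition $u,v>0$ means that $z<0$ and $e_1<x/z<e_2$. On the other hand,
$h_b=y^2z-z^3F(x/z)>0$ and $z<0$ imply $F(x/z)>0$, that is,
$x/z\in(e_1,e_2)\cup(e_3,\infty)$. The inequality $2x>z$ selects the first interval. So
the set f) is $\cH_M$.

Finally, $k=(e_3-e_2)/(e_3-e_1)\in(0,1)$ depends continuously on $b$. As $b\to-1$, $F$
tends to $(t+1)(2t-1)^2$ and $k\to0$. As $b\to1$, $F$ tends to $(t-1)(2t+1)^2$ and
$k\to1$.
\end{proof}

\begin{Prop}\label{bProp}
If $h_b=h_{b'}\circ\varphi$ for some $\varphi\in\mathrm{GL}(3,\bR)$, then $b=b'$.
\end{Prop}

\begin{proof}
Put $d_b:=-\frac1{24}\det\p^2h_b=12x^2z+12bxz^2+3z^3-4xy^2$. Then
\begin{equation}\label{HesseEq}
\det\p^2d_b=\det\begin{pmatrix}
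24z&-8y&24(x+bz)\\
-8y&-8x&0\\
24(x+bz)&0&24bx+18z
\end{pmatrix}=384\,(b\,d_b-3h_b).
\end{equation}
Let $\Delta:=(\det\varphi)^2>0$. The chain rule gives $d_b=\Delta\,d_{b'}\circ\varphi$ and
then $\det\p^2d_b=\Delta^4(\det\p^2d_{b'})\circ\varphi$. By \eqref{HesseEq},
\[
b\,d_b-3h_b=\Delta^3b'\,d_b-3\Delta^4h_b .
\]
As $h_b$ and $d_b$ are linearly independent, $\Delta=1$ and $b=b'$.
\end{proof}

\begin{thebibliography}{CHM}

\bibitem[BM]{BM} A.~Bonifant and J.~Milnor, \emph{On real and complex cubic curves},
Enseign.\ Math.\ \textbf{63} (2017), 21--61.

\bibitem[BP]{BP} A.~Buckley and B.~Plestenjak, \emph{Simple determinantal representations
of up to quintic bivariate polynomials}, arXiv:1609.00498.

\bibitem[CDL]{CDL} V.~Cort\'es, M.~Dyckmanns and D.~Lindemann, \emph{Classification of
complete projective special real surfaces}, Proc.\ London Math.\ Soc.\ \textbf{109} (2014),
423--445, arXiv:1302.4570.

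\bibitem[CHM]{CHM} V.~Cort\'es, X.~Han and T.~Mohaupt, \emph{Completeness in supergravity
constructions}, Comm.\ Math.\ Phys.\ \textbf{311} (2012), 191--213.

\bibitem[CNS]{CNS} V.~Cort\'es, M.~Nardmann and S.~Suhr, \emph{Completeness of hyperbolic
centroaffine hypersurfaces}, Comm.\ Anal.\ Geom.\ \textbf{24} (2016), 59--92,
arXiv:1407.3251.

\bibitem[GST]{GST} M.~G\"unaydin, G.~Sierra and P.~K.~Townsend, \emph{The geometry of
$N=2$ Maxwell--Einstein supergravity and Jordan algebras}, Nuclear Phys.\ B \textbf{242}
(1984), 244--268.

\bibitem[HV]{HV} J.~W.~Helton and V.~Vinnikov, \emph{Linear matrix inequality
representation of sets}, Comm.\ Pure Appl.\ Math.\ \textbf{60} (2007), 654--674.

\bibitem[LPR]{LPR} A.~S.~Lewis, P.~A.~Parrilo and M.~V.~Ramana, \emph{The Lax conjecture is
true}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{133} (2005), 2495--2499.

\bibitem[L]{L} D.~Lindemann, \emph{Properties of the moduli set of complete connected
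projective special real manifolds}, arXiv:1907.06791.

\bibitem[N]{N} T.~Netzer, \emph{Clifford realizations of hyperbolic cubics},
arXiv:2609.12957.

\bibitem[S]{S} J.~Saunderson, \emph{Certifying polynomial nonnegativity via hyperbolic
optimization}, SIAM J.\ Appl.\ Algebra Geom.\ \textbf{3} (2019), 661--690.

\end{thebibliography}

\end{document}
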